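\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\oX}{\overline X}
\newcommand{\oF}{\overline F}
\newcommand{\orr}{\overline r}
\newcommand{\ep}{\hfill\ensuremath{\Box}}

\numberwithin{equation}{section}

\title[Observables in rank-based models]{A short proof of the central limit theorems for observables in rank-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
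Almada Monter, Shkolnikov and Zhang showed that macroscopic observables of a large rank-based market, as well as their hitting times, have Gaussian fluctuations. We derive both theorems from one weighted $L^1$-bound and the central limit theorem for i.i.d.\ random vectors. The fluctuation theorem for the empirical distribution function, on which the original proof is built, is not assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In stochastic portfolio theory, the spread of capital over $n$ companies is summarized by functions of their market weights $\mu_1(t),\ldots,\mu_n(t)$. Two standard choices, discussed by \textsc{Fernholz} in \cite{Fe}, are the diversity of order $p\in(0,1)$ and the entropy,
\begin{equation*}
D_p(t):=\bigg(\sum_{i=1}^n\mu_i(t)^p\bigg)^{1/p}\quad\text{and}\quad H(t):=-\sum_{i=1}^n\mu_i(t)\log\mu_i(t).
\end{equation*}
For large rank-based markets, \textsc{Almada Monter}, \textsc{Shkolnikov} and \textsc{Zhang} \cite{ASZ} proved a central limit theorem for such observables, and another for the times at which they reach a given level. The purpose of this paper is to give a simpler proof of both results.

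\medskip

In a \textit{rank-based model} (see \cite[Chapter 5]{Fe}, \cite{BFK}), the weights are $\mu_i=e^{X_i}/\sum_j e^{X_j}$, and the logarithmic capitalizations solve
\begin{equation}\label{eq:sde}
\dd X_i(t)=b\big(F_n(t,X_i(t))\big)\,\dd t+\sigma\big(F_n(t,X_i(t))\big)\,\dd B_i(t),\quad i=1,\ldots,n.
\end{equation}
Here $b:[0,1]\to\rr$ and $\sigma:[0,1]\to(0,\infty)$ are given, the $B_i$ are independent standard Brownian motions, and $F_n(t,\cdot)$ is the distribution function of $\varrho_n(t):=\frac1n\sum_i\delta_{X_i(t)}$. We suppress the dependence of $X_i$ and $B_i$ on $n$. The system has a weak solution, which is unique in law by a theorem of \textsc{Bass} and \textsc{Pardoux} \cite{BP}. The hypotheses of \cite{ASZ} are in force throughout.

\begin{assumption}\label{asmp}
\begin{enumerate}[(a)]
\item The $X_i(0)$ are i.i.d., and their law $\lambda$ does not depend on $n$. It has a bounded density, and $\int e^{\theta|x|}\,\lambda(\dd x)<\infty$ for every $\theta>0$.
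\item The derivatives $b'$ and $\sigma'$ exist and are locally H\"older continuous on $[0,1]$.
\end{enumerate}
\end{assumption}

The limit $\varrho(t)$ of $\varrho_n(t)$ is described by \textsc{Jourdain} and \textsc{Reygner} in \cite{JR}. Its distribution function $R(t,\cdot)$ is the unique generalized solution, as defined in \cite{Gi}, of
\begin{equation*}
R_t=-\mathsf B(R)_x+\Sigma(R)_{xx},\quad R(0,\cdot)=F_\lambda,
\end{equation*}
where $\mathsf B(r):=\int_0^r b$, $\Sigma(r):=\frac12\int_0^r\sigma^2$, and $F_\lambda$ is the distribution function of $\lambda$. Let $p(s,y;t,x)$ be the transition density of the diffusion with generators
\begin{equation*}
\A_t:=b(R(t,\cdot))\,\partial_x+\tfrac12\,\sigma(R(t,\cdot))^2\,\partial_x^2.
\end{equation*}
Given a standard Brownian bridge $\beta$ and an independent space-time white noise $W$, define a centered Gaussian field by $G(0,x):=\beta(F_\lambda(x))$ and, for $t>0$,
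\begin{equation}\label{eq:G}
\begin{split}
G(t,x):={}&\int_\rr\beta(F_\lambda(y))\,p(0,y;t,x)\,\dd y\\
&+\int_0^t\!\int_\rr\sigma(R(s,y))\,R_x(s,y)^{1/2}\,p(s,y;t,x)\,\dd W(s,y).
\end{split}
\end{equation}
This field, the mild solution of a linear stochastic PDE, was identified by \textsc{Kolli} and \textsc{Shkolnikov} \cite[Theorem 1.2]{KoSh} as the limit of
\begin{equation*}
G_n(t,x):=\sqrt n\,\big(F_n(t,x)-R(t,x)\big).
\end{equation*}
We use the definition \eqref{eq:G}, but not their theorem.

\medskip

Write $\langle f,\nu\rangle:=\int f\,\dd\nu$ for a measure $\nu$ and $\langle f,h\rangle:=\int fh\,\dd x$ for a function $h$. Let $\mathcal E_\ell$ consist of the $f\in C^\ell(\rr)$ with $|f^{(\ell)}(x)|\le Ce^{C|x|}$ for some $C$. For $U\subseteq\rr^k$, let $\mathcal E^U_\ell$ consist of the $f=(f_1,\ldots,f_k)\in(\mathcal E_\ell)^k$ such that $\langle f,\nu\rangle\in U$ for every probability measure $\nu$ whose exponential moments are all finite. For such an $f$ and a function $J$ on $U$, the observable and its limit are
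\begin{equation*}
Z_n(t):=J\big(\langle f,\varrho_n(t)\rangle\big)\quad\text{and}\quad Z(t):=J(m(t)),\quad\text{where}\quad m(t):=\langle f,\varrho(t)\rangle.
\end{equation*}
For example, $n^{1-1/p}D_p$ and $H-\log n$ are of the form $Z_n$, with $f=(e^{px},e^x)$ and $f=(e^x,xe^x)$, respectively. The two results to be proved are the following.

\begin{theorem}[\cite{ASZ}, Theorem 1.4]\label{thm1}
Suppose that Assumption \ref{asmp} holds, $U\subseteq\rr^k$ is open, $f\in\mathcal E^U_1$ and $J\in C^1(U)$. Then, in the sense of finite-dimensional distributions,
\begin{equation*}
\sqrt n\,\big(Z_n(\cdot)-Z(\cdot)\big)\stackrel{n\to\infty}{\longrightarrow}\Gamma(\cdot):=-\sum_{j=1}^kJ_{x_j}(m(\cdot))\int_\rr f_j'(x)\,G(\cdot,x)\,\dd x.
\end{equation*}
\end{theorem}

\begin{theorem}[\cite{ASZ}, Theorem 1.5]\label{thm2}
Suppose, in addition, that $f\in\mathcal E^U_3$. For $a\in\rr$, set
\begin{equation*}
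\tau_n:=\inf\{t\ge0:\,Z_n(t)=a\}\quad\text{and}\quad\tau:=\inf\{t\ge0:\,Z(t)=a\}.
\end{equation*}
If $0<\tau<\infty$ and $Z'(\tau)\ne0$, then $\sqrt n\,(\tau_n-\tau)$ converges in distribution to $-\Gamma(\tau)/Z'(\tau)$.
\end{theorem}

\begin{rmk}
In \cite{ASZ} the set $U$ is also assumed convex, which we do not need. The condition $\tau>0$ is not written out there, but it has to be understood: if $\tau=0$ and $Z'(0)$ is read as a one-sided derivative, the conclusion always fails (see Remark \ref{rmk:zero}).
\end{rmk}

The proof in \cite{ASZ} starts from \cite[Theorem 1.2]{KoSh}, which is itself obtained by a tightness argument and an identification of the limit points. It also imports higher-moment propagation of chaos estimates from \cite{KoSh}, the comparison theorem of \cite{Ha} and a Wasserstein bound from \cite{BoLe}. The exponential growth of $f$ is handled by smooth cutoffs and iterated limits, separately in each of several auxiliary convergence statements.

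\medskip

We work instead with a bound on the moment of order $3/2$ of $\int e^{\theta|x|}|G_n(t,x)|\,\dd x$ (Lemma \ref{lem:weight}). Because $F_n$ is monotone and $R$ is Lipschitz, this moment also controls the quadratic error made in linearizing the dynamics. The outcome is an approximate It\^o formula for $G_n$ (Lemma \ref{lem:linear}), which holds directly for exponentially growing test functions and whose noise is a sum of i.i.d.\ terms. Inserting a solution of the backward equation reduces Theorem \ref{thm1} to the classical central limit theorem, and inserting $f_j'$ gives Theorem \ref{thm2}. Beyond textbook material, we quote only three properties of the limit $R$ and its diffusion (Proposition \ref{prop:limit}). Every estimate on the particle system is proved below.

\medskip

Several ingredients are borrowed. Lemma \ref{lem:coupling} and the idea of its proof are the mean-square case of \cite[Theorem 1.6]{KoSh}. Lemma \ref{lem:weight} is a weighted form of the $L^1$-estimate in \cite[Section 4]{KoSh}, with the i.i.d.\ part treated as in \cite[Section 3]{BoLe}. For compactly supported test functions, It\^o's formula is combined with summation by parts in \cite[Section 5]{KoSh} and \cite[Section 4]{ASZ}. Backward equations were used by \textsc{Bossy} \cite{Bo} to obtain error bounds for rank-based drifts (see also \cite{BJ}). They yield mean-field central limit theorems in the works of \textsc{Jourdain} and \textsc{Tse} \cite{JT} and of \textsc{Podolskij} and \textsc{Wunderlich} \cite{PW}, under smoothness hypotheses that exclude \eqref{eq:sde}. The final passage to hitting times is classical (cf.\ \cite[Chapter 11, Theorem 4.1]{EK}) and is also the one in \cite{ASZ}.

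\medskip

Section \ref{sec:prelim} contains the facts about the limit and the coupling with independent particles. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}, respectively.

\section{Preliminaries}\label{sec:prelim}

Fix any $T>0$. Constants $C$, including those implicit in $O(\cdot)$, may depend on $T$, on the model, and on the weight and test function in use, but not on $n$, $i$ or times in $[0,T]$. Note that $b$ and $\sigma$ are bounded and Lipschitz, and that $\min\sigma>0$. The following facts are derived from \cite{Gi}, \cite{JR} and \cite{Ar}, respectively, in \cite[Section 2.2]{KoSh}.

\begin{proposition}\label{prop:limit}
Under Assumption \ref{asmp}:
\begin{enumerate}[(a)]
\item The functions $R(t,\cdot)$, $t\in[0,T]$, have a common Lipschitz constant $L$.
\item Started from $\lambda$, the diffusion with generators $\A_t$ has law $\varrho(t)$ at time $t$.
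\item $p(s,y;t,x)\le C(t-s)^{-1/2}\exp\big(-\frac{(x-y)^2}{C(t-s)}\big)$ for $0\le s<t\le T$ and $x,y\in\rr$.
\end{enumerate}
\end{proposition}

By (a), we can define the usual synchronous coupling (cf.\ \cite{Sz}) as the strong solution of
\begin{equation*}
\dd\oX_i(t)=b\big(R(t,\oX_i(t))\big)\,\dd t+\sigma\big(R(t,\oX_i(t))\big)\,\dd B_i(t),\quad\oX_i(0)=X_i(0).
\end{equation*}
The pairs $(\oX_i,B_i)$ are i.i.d.\ with a law that does not depend on $n$, and $\oX_i(t)$ has law $\varrho(t)$ by (b). A continuous martingale $M$ with $M(0)=0$ and $[M](t)\le c$ satisfies $\E[e^{\pm\theta M(t)}]\le e^{\theta^2c/2}$. As $b$ and $\sigma$ are bounded, we get, for every $\theta>0$,
\begin{equation}\label{eq:exp}
\E\big[e^{\theta|X_i(t)|}\big]+\E\big[e^{\theta|\oX_i(t)|}\big]\le C,\quad\text{and hence}\quad R(t,x)\big(1-R(t,x)\big)\le Ce^{-\theta|x|}.
\end{equation}
In particular, $G_n(t,\cdot)$ decays faster than any exponential, so the integrations by parts below produce no boundary terms. For instance,
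\begin{equation}\label{eq:parts}
\sqrt n\,\langle h,\varrho_n(t)-\varrho(t)\rangle=-\langle h',G_n(t)\rangle,\quad h\in\mathcal E_1.
\end{equation}

Next, every distribution function $F$ satisfies the standard inequality
\begin{equation}\label{eq:interp}
\|F-R(t,\cdot)\|_\infty^2\le2L\,\|F-R(t,\cdot)\|_{L^1}.
\end{equation}
Indeed, if $F-R(t,\cdot)$ equals $\delta>0$ at $x$, then it is at least $\delta-Ly$ at $x+y$ for $y\ge0$, so its $L^1$-norm is at least $\delta^2/(2L)$. For a negative value, argue to the left of $x$.

\medskip

Since $\|R(s,\cdot)-R(t,\cdot)\|_{L^1}\le\E|\oX_1(s)-\oX_1(t)|\le C|s-t|^{1/2}$, inequality \eqref{eq:interp} shows that $R$ is uniformly H\"older continuous in time. Thus $\A_t$ is uniformly elliptic, with bounded coefficients that are uniformly H\"older continuous on $[0,T]\times\rr$. For such operators, any $t\in(0,T]$ and any $g\in C_c^\infty(\rr)$, the backward equation
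\begin{equation}\label{eq:backward}
\varphi_s+\A_s\varphi=0,\quad\varphi(t,\cdot)=g
\end{equation}
has a solution $\varphi\in C^{1,2}([0,t]\times\rr)$ with $\varphi,\varphi_s,\varphi_x,\varphi_{xx}$ bounded \cite[Chapter IV, Theorem 5.1]{LSU}. By It\^o's formula, $\varphi(s,y)=\int p(s,y;t,x)\,g(x)\,\dd x$ for $s<t$.

\medskip

We turn to the coupling error. For $i\ne j$, the quadratic variation of $X_i-X_j$ grows at a rate of at least $2\min\sigma^2$, so this process spends zero time at $0$ by the occupation time formula. Hence, for almost every $t$, there are almost surely no ties among the $X_i(t)$. Put
\begin{equation*}
r_i(t):=F_n(t,X_i(t))\quad\text{and}\quad\orr_i(t):=R(t,\oX_i(t)).
\end{equation*}
We regard $X$, $\oX$, $r$ and $\orr$ as vectors in $\rr^n$, with the Euclidean norm $|\cdot|$.

\begin{lemma}[cf.\ \cite{KoSh}, Theorem 1.6]\label{lem:coupling}
We have $\E|X(t)-\oX(t)|^2\le C$ for every $t\in[0,T]$, and $\E|r(t)-\orr(t)|^2\le C$ for almost every $t\in[0,T]$.
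\end{lemma}

\noindent\textbf{Proof.} Write $v^*$ for the increasing rearrangement of $v\in\rr^n$, and recall that $v\mapsto v^*$ is $1$-Lipschitz. Fix a time $t$ at which there are almost surely no ties, and let $v_i:=R(t,X_i(t))$. Then $r^*=(\frac1n,\frac2n,\ldots,1)$, and the permutation that sorts $r$ also sorts $v$. Therefore
\begin{equation*}
|r-\orr|\le|r^*-v^*|+|v-\orr|\le|r^*-\orr^{\,*}|+2|v-\orr|\le|r^*-\orr^{\,*}|+2L|X-\oX|.
\end{equation*}
The $\orr_i$ are i.i.d.\ uniform on $[0,1]$, so $\orr^{\,*}_j$ has mean $\frac j{n+1}$ and variance at most $\frac1{4n}$. Thus $\E|r^*-\orr^{\,*}|^2\le1$, and $\E|r-\orr|^2\le2+8L^2\,\E|X-\oX|^2$. Subtracting the equations for $X$ and $\oX$ and using the It\^o isometry, we obtain, for every $t\in[0,T]$,
\begin{equation*}
\E|X(t)-\oX(t)|^2\le C\int_0^t\E|r(s)-\orr(s)|^2\,\dd s\le C\int_0^t\big(1+\E|X(s)-\oX(s)|^2\big)\,\dd s.
\end{equation*}
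Gronwall's lemma gives the first bound, and the second follows from it. \ep

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

For an arbitrary $\theta>0$, let $w(x):=e^{\theta|x|}$ and $\|h\|_w:=\int w|h|\,\dd x$. We deduce the theorem from two lemmas, which are proved at the end of the section.

\begin{lemma}\label{lem:weight}
For all $t\in[0,T]$, we have $\E\big[\|G_n(t)\|_w^{3/2}\big]\le C$ and $\E\big[\|G(t)\|_w\big]\le C$. Moreover, each of the two terms in \eqref{eq:G} has a standard deviation that is integrable against $w(x)\,\dd x$.
\end{lemma}

\begin{lemma}\label{lem:linear}
Let $\varphi\in C^{1,2}([0,T]\times\rr)$ satisfy $|\varphi|+|\varphi_t|+|\varphi_x|+|\varphi_{xx}|\le Cw$. Then
\begin{equation}\label{eq:linear}
\begin{split}
\langle\varphi(t),G_n(t)\rangle={}&\langle\varphi(0),G_n(0)\rangle+\int_0^t\langle\varphi_s+\A_s\varphi,G_n(s)\rangle\,\dd s\\
&-\frac1{\sqrt n}\sum_{i=1}^n\int_0^t\varphi(s,\oX_i(s))\,\sigma(\orr_i(s))\,\dd B_i(s)+e_n(t),
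\end{split}
\end{equation}
where $\E\big[\sup_{t\le T}|e_n(t)|\big]\le Cn^{-1/4}$.
\end{lemma}

We claim that, jointly for any finitely many pairs $(t,g)\in[0,\infty)\times\mathcal E_0$,
\begin{equation}\label{eq:claim}
\langle g,G_n(t)\rangle\stackrel{n\to\infty}{\longrightarrow}\langle g,G(t)\rangle\quad\text{in distribution}.
\end{equation}

\noindent\textbf{Step 1: smooth $g$ with compact support.} Let $\varphi$ solve \eqref{eq:backward}. By Lemma \ref{lem:linear} with $T=t$, the variable $\langle g,G_n(t)\rangle$ differs by $O(n^{-1/4})$ in $L^1(\pp)$ from $n^{-1/2}\sum_i\xi_i$, where
\begin{equation*}
\xi_i:=\int_\rr\varphi(0,y)\big(\mathbf 1_{\{\oX_i(0)\le y\}}-F_\lambda(y)\big)\,\dd y-\int_0^t\varphi(s,\oX_i(s))\,\sigma(\orr_i(s))\,\dd B_i(s).
\end{equation*}
(For $t=0$, take $\varphi(0,\cdot)=g$, and there is no error.) The $\xi_i$ are i.i.d., centered and square integrable, and their two terms are orthogonal. If $\widetilde\varphi$ and $\widetilde\xi_i$ belong to a second pair $(\widetilde t,\widetilde g)$, then the It\^o isometry and Proposition \ref{prop:limit}(b) give
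\begin{equation*}
\begin{split}
\E\big[\xi_1\widetilde\xi_1\big]={}&\int_\rr\!\int_\rr\varphi(0,y)\,\widetilde\varphi(0,z)\big(F_\lambda(y\wedge z)-F_\lambda(y)F_\lambda(z)\big)\,\dd y\,\dd z\\
&+\int_0^{t\wedge\widetilde t}\!\int_\rr\varphi\,\widetilde\varphi\,\sigma(R)^2R_x\,\dd y\,\dd s.
\end{split}
\end{equation*}
On the other hand, the last assertion of Lemma \ref{lem:weight} permits the use of the stochastic Fubini theorem in \eqref{eq:G}, which yields
\begin{equation*}
\langle g,G(t)\rangle=\int_\rr\varphi(0,y)\,\beta(F_\lambda(y))\,\dd y+\int_0^t\!\int_\rr\varphi\,\sigma(R)\,R_x^{1/2}\,\dd W.
\end{equation*}
These centered, jointly Gaussian variables have the covariances just computed. So \eqref{eq:claim} follows from the central limit theorem for i.i.d.\ random vectors.

\medskip

\noindent\textbf{Step 2: general $g\in\mathcal E_0$.} Take $\theta$ so large that $g/w$ vanishes at infinity. For each $\eps>0$, there is then a $g_\eps\in C_c^\infty(\rr)$ with $|g-g_\eps|\le\eps w$. By Lemma \ref{lem:weight}, replacing $g$ with $g_\eps$ changes both sides of \eqref{eq:claim} by at most $C\eps$ in $L^1(\pp)$, with $C$ independent of $n$ and $\eps$. Hence Step 1 implies \eqref{eq:claim} in general.

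\medskip

\noindent\textbf{Step 3: the function $J$.} Put $Y_n(t):=\sqrt n\,\langle f,\varrho_n(t)-\varrho(t)\rangle\in\rr^k$. By \eqref{eq:parts} and \eqref{eq:claim}, the finite-dimensional distributions of $Y_n$ converge to those of $-\langle f',G(\cdot)\rangle$. Since $Z_n=J(m+n^{-1/2}Y_n)$ and $J$ is differentiable at $m(t)\in U$,
\begin{equation}\label{eq:delta}
\sqrt n\,\big(Z_n(t)-Z(t)\big)=\nabla J(m(t))\cdot Y_n(t)+o_\pp(1),
\end{equation}
where $o_\pp(1)$ tends to $0$ in probability. This proves Theorem \ref{thm1}, given the lemmas. \ep

\medskip

In both remaining proofs we omit the time argument where possible and write
\begin{equation*}
w_i:=w(X_i)\vee w(\oX_i)\quad\text{and}\quad\Lambda:=\bigg(\frac1n\sum_{i=1}^nw_i^4\bigg)^{1/4}.
\end{equation*}
Then $w\le w_i$ between $X_i$ and $\oX_i$, and $\E[\Lambda^6]\le C$ by Jensen's inequality and \eqref{eq:exp}.

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:weight}.} Let $\oF_n$ be the empirical distribution function of the $\oX_i$. The indicators $\mathbf 1_{\{X_i\le x\}}$ and $\mathbf 1_{\{\oX_i\le x\}}$ differ only for $x$ between $X_i$ and $\oX_i$, so
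\begin{equation*}
\|G_n\|_w\le\frac1{\sqrt n}\sum_{i=1}^nw_i\,|X_i-\oX_i|+\int_\rr w\,\sqrt n\,|\oF_n-R|\,\dd x.
\end{equation*}
The first term is at most $\Lambda\,|X-\oX|$. This is bounded in $L^{3/2}(\pp)$ by Lemma \ref{lem:coupling} and H\"older's inequality, as $\frac23=\frac16+\frac12$. Since $n\oF_n(t,x)$ is binomial with parameters $n$ and $R(t,x)$, Minkowski's inequality bounds the $L^2(\pp)$-norm of the second term by $\int w\sqrt{R(1-R)}\,\dd x$, which is at most $C$ by \eqref{eq:exp}.

\medskip

For $G$, it suffices to bound the integrals of the standard deviations against $w$. The standard deviation of $G(0,\cdot)$ is $q:=\sqrt{F_\lambda(1-F_\lambda)}$, and $\|q\|_w\le C$. For $t>0$, that of the first term in \eqref{eq:G} is at most $\int q(y)\,p(0,y;t,x)\,\dd y$. Its integral against $w$ is at most $C\|q\|_w$ by Proposition \ref{prop:limit}(c). By Proposition \ref{prop:limit}(b), (c) and the Markov property, the variance of the second term is, for almost every $x$, at most
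\begin{equation*}
C\int_0^t(t-s)^{-1/2}\int_\rr R_x(s,y)\,p(s,y;t,x)\,\dd y\,\dd s=2C\sqrt t\,R_x(t,x).
\end{equation*}
Finally, $2\int wR_x^{1/2}\,\dd x\le\int\big(w^2e^{|x|}R_x+e^{-|x|}\big)\,\dd x\le C$ by \eqref{eq:exp}. \ep

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:linear}.} Let $\Phi(t,x):=\int_0^x\varphi(t,y)\,\dd y$, so that $\langle\varphi,G_n\rangle=-\sqrt n\,\langle\Phi,\varrho_n-\varrho\rangle$ by \eqref{eq:parts}, and likewise for $\varphi_t$ and $\Phi_t$. Apply It\^o's formula to each $\Phi(t,X_i(t))$, and take the expectation in It\^o's formula for $\Phi(t,\oX_1(t))$, as \eqref{eq:exp} allows. This gives
\begin{equation}\label{eq:ito}
\dd\langle\varphi,G_n\rangle=\big(\langle\varphi_t,G_n\rangle+Q(\varphi,\mathsf B)+Q(\varphi_x,\Sigma)\big)\,\dd t-\frac1{\sqrt n}\sum_{i=1}^n\varphi(t,X_i)\,\sigma(r_i)\,\dd B_i,
\end{equation}
where
\begin{equation*}
Q(\psi,K):=-\sqrt n\,\big(\langle\psi K'(F_n),\varrho_n\rangle-\langle\psi K'(R),\varrho\rangle\big).
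\end{equation*}

Consider first the drift. In both instances of $Q$, the function $K'$ is Lipschitz and $|\psi|+|\psi_x|\le Cw$. The measure $K'(R)\varrho$ is the Stieltjes measure $\dd K(R)$. In the absence of ties, $K'(F_n)\varrho_n$ and $\dd K(F_n)$ give the $j$-th particle from the left the masses $\frac1nK'(\frac jn)$ and $K(\frac jn)-K(\frac{j-1}n)$, which differ by $O(n^{-2})$. Integration by parts and Taylor's formula therefore show that, almost surely for almost every $t$,
\begin{equation*}
\begin{split}
Q(\psi,K)&=\sqrt n\,\langle\psi_x,K(F_n)-K(R)\rangle+O\big(n^{-1/2}\Lambda\big)\\
&=\langle\psi_xK'(R),G_n\rangle+O\big(\|F_n-R\|_\infty\|G_n\|_w+n^{-1/2}\Lambda\big).
\end{split}
\end{equation*}
The two leading terms add up to $\langle\A_t\varphi,G_n\rangle$. By \eqref{eq:interp} and $w\ge1$,
\begin{equation*}
\|F_n-R\|_\infty\|G_n\|_w\le\sqrt{2L}\,n^{-1/4}\,\|G_n\|_w^{3/2}.
\end{equation*}
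By Lemma \ref{lem:weight}, the absolute error in the drift, integrated over $[0,T]$, thus has expectation at most $Cn^{-1/4}$.

\medskip

It remains to compare the stochastic integrals in \eqref{eq:ito} and \eqref{eq:linear}. The difference $\Delta_i:=\varphi(t,X_i)\sigma(r_i)-\varphi(t,\oX_i)\sigma(\orr_i)$ is bounded in absolute value both by $Cw_i$ and by $Cw_i(|X_i-\oX_i|+|r_i-\orr_i|)$. We multiply the two bounds and use the Cauchy--Schwarz inequality and Lemma \ref{lem:coupling} to get, for almost every $t$,
\begin{equation*}
\E\bigg[\frac1n\sum_{i=1}^n\Delta_i^2\bigg]\le Cn^{-1/2}\,\E\Big[\Lambda^2\big(|X-\oX|+|r-\orr|\big)\Big]\le Cn^{-1/2}.
\end{equation*}
By Doob's inequality, $\sup_{t\le T}\big|n^{-1/2}\sum_i\int_0^t\Delta_i\,\dd B_i\big|$ has $L^2(\pp)$-norm at most $Cn^{-1/4}$. \ep

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

Take $T:=\tau+1$. Since $f_j\in\mathcal E_3$, Lemma \ref{lem:linear} applies to $\varphi(t,x):=f_j'(x)$ for large $\theta$. The left-hand side of \eqref{eq:linear} is then the $j$-th component of $-Y_n(t)$. The drift is bounded by $C\|G_n(s)\|_w$, and the expected quadratic variation of the martingale grows at a bounded rate by \eqref{eq:exp}. Lemma \ref{lem:weight} and Doob's inequality give, for every interval $I\subseteq[0,T]$,
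\begin{equation}\label{eq:modulus}
\E\Big[\sup_{s,t\in I}|Y_n(t)-Y_n(s)|\Big]\le C\big(|I|^{1/2}+n^{-1/4}\big).
\end{equation}
As $\E|Y_n(0)|\le C$, we also have $\E[\sup_{t\le T}|Y_n(t)|]\le C$. The curve $m(t)=\E[f(\oX_1(t))]$ is continuous by \eqref{eq:exp}, and $\nabla J$ is uniformly continuous on a compact neighborhood of $m([0,T])$ in $U$. Hence \eqref{eq:delta} holds uniformly in $t\in[0,T]$. In particular, $\sup_{t\le T}|Z_n(t)-Z(t)|\to0$ in probability.

\medskip

For every small $\delta>0$, the function $Z-a$ is bounded away from $0$ on $[0,\tau-\delta]$. It has opposite signs at $\tau-\delta$ and $\tau+\delta$, because $Z'(\tau)\ne0$. With probability tending to one, the continuous function $Z_n-a$ has the same two properties, and then $|\tau_n-\tau|\le\delta$. Thus $\tau_n\to\tau$ in probability. Applying \eqref{eq:modulus} to $I=[\tau-\delta,\tau+\delta]$ and letting $\delta\downarrow0$, we deduce that $Y_n(\tau_n\wedge T)-Y_n(\tau)\to0$ in probability.

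\medskip

On the event $\{\tau_n\le T\}$, whose probability tends to one, $Z_n(\tau_n)=a=Z(\tau)$. The differentiability of $Z$ at $\tau$ and the uniform version of \eqref{eq:delta} now give
\begin{equation*}
\begin{split}
-\big(Z'(\tau)+o_\pp(1)\big)\sqrt n\,(\tau_n-\tau)&=\sqrt n\,\big(Z_n(\tau_n)-Z(\tau_n)\big)\\
&=\nabla J(m(\tau))\cdot Y_n(\tau)+o_\pp(1).
\end{split}
\end{equation*}
The right-hand side converges in distribution to $\Gamma(\tau)$ by Section \ref{sec:thm1}, and Slutsky's lemma completes the proof. \ep

\begin{rmk}\label{rmk:zero}
Suppose that $\tau=0$ and $Z'(0)\ne0$, and set $h:=\nabla J(m(0))\cdot f$. Then $Z'(0)=\langle\A_0h,\lambda\rangle$ by It\^o's formula, and $\Gamma(0)$ is centered Gaussian with variance $\mathrm{Var}_\lambda(h)$. If this variance vanished, $h$ would be constant on the support of $\lambda$. That set has no isolated points, so $h'=h''=0$ on it, contradicting $Z'(0)\ne0$. Hence $-\Gamma(0)/Z'(0)$ is negative with probability $\frac12$ and cannot be the limit of $\sqrt n\,\tau_n\ge0$. The condition $\tau>0$ therefore removes no case in which the conclusion of Theorem \ref{thm2} is true.
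\end{rmk}

\end{document}
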